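\documentclass[12pt,a4paper]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title[PERMANENT STABILIZATION OF A TRAPLESS BEC]{Permanent stabilization of trapless Bose-Einstein condensates with attractive two- and three-body interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a three-dimensional condensate can be held in free space for all time by spatially uniform two- and three-body interactions that are never repulsive. The couplings are modulated by an explicit feedback law, and the full Gross-Pitaevskii equation is treated without a trial function or averaging. One law holds every spherically symmetric state of finite energy: there is no collapse, and an explicit fraction of the atoms stays in a fixed ball. The law works when the three-body gain is below $3(\pi/2)^{4/3}$, and collapse occurs above this value. We also treat a constant three-body coupling and one proportional to the two-body coupling. Finally we show that no bounded modulation fixed in advance can hold every state.
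\end{abstract}

\vspace{2pc}
\noindent{\it Keywords}: Bose-Einstein condensates, Three-body interaction, Feedback control, Collapse, Energy-critical nonlinear Schr\"odinger equation

\section{Introduction}

Since their observation in alkali gases~\cite{Anderson,Bradley}, Bose-Einstein condensates (BECs) have served as a testing ground for nonlinear wave dynamics. Their mean field obeys the Gross-Pitaevskii (GP) equation~\cite{Dalfovo}, whose cubic coefficient can be varied in time near a Feshbach resonance~\cite{Chin}. Three-body collisions add a quintic term, and schemes for tuning it separately have been proposed~\cite{Buchler}. A repulsive quintic term opposes collapse~\cite{Gammal}. When both terms are attractive and constant, however, the energy of a three-dimensional trapless cloud has no minimum as a function of its width.

Saito and Ueda~\cite{Saito2003} and Abdullaev et al.~\cite{Abdullaev2003} proposed to create such a minimum by a rapid oscillation of the scattering length, and Adhikari~\cite{Adhikari} reported stabilization in three dimensions. Sabari et al.~\cite{Sabari} added an attractive three-body term. For the two-body coupling $g_0(1-4\sin\omega t)$ they found, with a Gaussian trial function, that a constant three-body coupling $0.1g_0$ moves the critical value of $g_0$ from $-21.45$ to $-18.94$. They supported this by spherically symmetric simulations over a finite time. The approach has since been applied to planar condensates with quantum fluctuations~\cite{Sabari2017} and to planar mixtures~\cite{Abdullaev2026}. Whether it confines a solution of the GP equation indefinitely is doubtful. The three-dimensional simulations of~\cite{Abdullaev2003} end in collapse, those of~\cite{Saito2004} rely on dissipation, and even the planar states decay slowly~\cite{Itin}. The rigorous results of~\cite{Kevrekidis,Scialom} concern an averaged equation or the limit of high frequency, and do not give a stabilized state. The work closest to ours is that of Saito and Ueda~\cite{Saito2006}. They proposed feedback from the peak column density to the scattering length, and showed numerically that it stabilizes a three-dimensional droplet with two-body interaction.

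In this paper we prove permanent stabilization for the full three-dimensional equation with both interactions attractive. As in~\cite{Saito2006}, the modulation responds to the state of the cloud. We choose it so that a modified energy is conserved, an idea known in control theory as energy shaping~\cite{Ortega}. The initial state need not be close to a soliton, and the admissible three-body gain has a sharp threshold.

The main difficulty is that the quintic term is energy-critical, so a bound on the kinetic energy does not exclude collapse. For the purely quintic equation with a constant coefficient, global existence below the ground state was proved by Kenig and Merle~\cite{KenigMerle} under spherical symmetry, and recently by Su and Zhao~\cite{SuZhao} without it. Those theorems do not cover a coefficient that varies in time, and we prove a criterion that allows arbitrary bounded couplings. Its ingredients have precedents. Local mass estimates and the smoothing of the distant past are used in~\cite{Bourgain,Tao}, a virial estimate is combined with radial decay in~\cite{DodsonMurphy}, and dyadic Duhamel terms are bounded by a maximal function in~\cite{KillipVisan}.

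Section~\ref{sec2} sets up the model and its local theory. Section~\ref{sec3} introduces three modulation laws and derives variational bounds for them. Section~\ref{sec4} proves the stabilization and its sharpness, and Section~\ref{sec5} concludes.

\section{Mean-field model with modulated couplings}
\label{sec2}

In the dimensionless units of~\cite{Sabari}, with the trap switched off, the wave function satisfies
\begin{equation}
i\partial_t\phi=-\Delta\phi+F,\qquad F=g(t)|\phi|^2\phi+\chi(t)|\phi|^4\phi,\qquad x\in\mathbb{R}^3. \label{gp}
\end{equation}
Negative $g$ and $\chi$ describe attraction. A \emph{state} is a function $\phi\in H^1(\mathbb{R}^3)$ with $\|\phi\|_2=1$, where $\|\cdot\|_s$ is the $L^s$ norm. We write
\[
K=\|\nabla\phi\|_2^2,\qquad p=\|\phi\|_4^4,\qquad q=\|\phi\|_6^6,
\]
and mark initial values by a subscript $0$. The ball $|x|<r$ is denoted by $B_r$. Given a smooth function $W(p,q)$ of $p,q>0$, we modulate the couplings according to
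\begin{equation}
g(t)=2\,\partial_pW(p(t),q(t)),\qquad \chi(t)=3\,\partial_qW(p(t),q(t)), \label{law}
\end{equation}
and define the modified energy $H=K+W(p,q)$.

The sharp Sobolev~\cite{Talenti} and Gagliardo-Nirenberg~\cite{Weinstein} inequalities state that, for every $\phi\in H^1$,
\begin{equation}
Sq^{1/3}\le K,\qquad p\le C_0\|\phi\|_2K^{3/2}. \label{sharp}
\end{equation}
Here $S=3(\pi/2)^{4/3}\approx5.478$ and $C_0=4/(3\sqrt3\,\|Q\|_2^2)$, where $Q$ is the positive radial solution of $-\Delta Q+Q=Q^3$. For radial $u\in H^1$ we have the Strauss inequality~\cite{Strauss}
\begin{equation}
|u(x)|^2\le C|x|^{-2}\|u\|_2\|\nabla u\|_2, \label{strauss}
\end{equation}
and bounded sets of radial functions in $H^1$ are relatively compact in $L^4$. On a time interval $I$ starting at $t_0$, the Strichartz estimates~\cite{KeelTao} give, for $k=0,1$,
\begin{equation}
\fl X_k:=\|\nabla^k\phi\|_{L^\infty_tL^2_x}+\|\nabla^k\phi\|_{L^2_tL^6_x}\le C\|\nabla^k\phi(t_0)\|_2+C\|\nabla^kF\|_{L^1_tL^2_x+L^2_tL^{6/5}_x}. \label{str}
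\end{equation}
We put $\|\phi\|_X=X_0+X_1$ and $Z=\|\phi\|_{L^4_tL^\infty_x}$. Since $\|u\|_\infty^2\le C\|u\|_6\|\nabla u\|_6$, we have $Z\le C\|\phi\|_X$. A \emph{solution} on $[0,T)$ is continuous in $H^1$, has finite $X$ norm on compact subintervals, and satisfies (\ref{gp}) in Duhamel form. The following lemma adapts the standard local theory~\cite{Cazenave}.

\begin{lemma}\label{local}
Let $g,\chi$ be prescribed bounded measurable functions, or let them be given by (\ref{law}).

(i) Every state has a unique maximal solution. It preserves the norm and spherical symmetry. The functions $K,p,q$ are locally absolutely continuous, and
\begin{equation}
\dot K=-g\dot p/2-\chi\dot q/3. \label{work}
\end{equation}
In particular, $H$ is conserved under (\ref{law}).

(ii) There is an absolute constant $\varepsilon_0>0$ with the following property. Let $\phi$ be a solution on $[0,T)$, $T<\infty$, along which $g,\chi$ are bounded. Then $\phi$ extends beyond $T$ if $\int_0^T\|\phi\|_\infty^4dt<\infty$. It also extends if, for some constant $M$ and all $t$ near $T$,
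\begin{equation}
|g||\phi|^2+|\chi||\phi|^4\le V(x,t)+M,\qquad \|V(\cdot,t)\|_{3/2}\le\varepsilon_0. \label{smallV}
\end{equation}
\end{lemma}

\begin{proof}
(i) For bounded couplings, H\"older's inequality gives
\begin{equation}
\|F\|_{L^1_tH^1_x}\le C(|I|^{1/2}Z^2+Z^4)\|\phi\|_{L^\infty_tH^1_x}. \label{Fbound}
\end{equation}
Fix a small $\delta>0$. Choose $I=[0,t_1]$ with $t_1\le\delta^4$ so short that $e^{it\Delta}\phi_0$ has $Z\le\delta$ and stays within $\delta$ of $\phi_0$ in $H^1$. Consider the ball $\|\phi-e^{it\Delta}\phi_0\|_X\le\delta$. On it $Z\le C\delta$, and the couplings (\ref{law}) are bounded Lipschitz functions of $\phi(t)\in H^1$. Hence $\|F\|_{L^1H^1}\le C\delta^4$, and the same H\"older estimates give $\|F(\phi)-F(\tilde\phi)\|_{L^1H^1}\le C\delta^3\|\phi-\tilde\phi\|_X$. By (\ref{str}) the Duhamel map is a contraction. Any solution lies in this ball on a short enough interval, which gives uniqueness and thus preservation of symmetry.

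The norm is conserved because $\partial_t|\phi|^2=-2\,\mathrm{div}\,\mathrm{Im}(\bar\phi\nabla\phi)$. Locally in time, $\partial_t\phi\in L^\infty H^{-1}$, while $|\phi|^2\phi$ and $|\phi|^4\phi$ lie in $L^1H^1$. Mollifying in $x$ and passing to the limit therefore yields
\[
\fl \dot p=4\,\mathrm{Re}\langle|\phi|^2\phi,\partial_t\phi\rangle,\qquad \dot q=6\,\mathrm{Re}\langle|\phi|^4\phi,\partial_t\phi\rangle,\qquad \dot K=-2\,\mathrm{Re}\langle F,\partial_t\phi\rangle .
\]
This proves (\ref{work}).

(ii) If $Z$ is finite on $[0,T)$, Gronwall's inequality bounds $\|\phi\|_{H^1}$. Then $F\in L^1([0,T);H^1)$ by (\ref{Fbound}), so $\phi(t)$ converges in $H^1$ to a state, from which we restart. Under (\ref{smallV}) we have $|\nabla^kF|\le C(V+M)|\nabla^k\phi|$. On $[t_0,t]$, with $t_0$ near $T$, (\ref{str}) then gives
\[
\|\phi\|_X\le C\|\phi(t_0)\|_{H^1}+C[\varepsilon_0+M(T-t_0)]\,\|\phi\|_X
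\]
with an absolute constant $C$. For small $\varepsilon_0$ and $T-t_0$ the last term is absorbed, so $Z$ is finite.
\end{proof}

We say that a solution \emph{collapses} if it has a finite lifespan $T$, with bounded couplings and $\int_0^T\|\phi\|_\infty^4dt=\infty$.

\section{Variational analysis}
\label{sec3}

We consider the three laws in Table~\ref{table1}. In case (a) both couplings are controlled. In case (b) they are locked together, $\chi=\kappa g$, and in case (c) the three-body coupling is constant. The last two settings, which need only one control, are the counterparts of cases (b) and (c) of~\cite{Sabari}.

\begin{table}[!ht]
\caption{Modulation laws. Here $\alpha>0$, $\kappa>0$, $\lambda=3/(2\kappa)$ and $\chi_0<0$.}
\label{table1}
\begin{center}
\begin{tabular}{|c|l|l|l|}
\hline\hline
Case & $W(p,q)$ & $g$ & $\chi$\\
\hline\hline
a & $\alpha p^{-2/3}-\beta q^{1/3}$ & $-\frac43\alpha p^{-5/3}$ & $-\beta q^{-2/3}$\\
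b & $-\beta(q+\lambda p)^{1/3}$ & $\chi/\kappa$ & $-\beta(q+\lambda p)^{-2/3}$\\
c & $\alpha p^{-2/3}+\chi_0q/3$ & $-\frac43\alpha p^{-5/3}$ & $\chi_0$\\
\hline\hline
\end{tabular}
\end{center}
\end{table}

The mechanism can be seen by dilating a state to $R^{-3/2}\phi(x/R)$. For constant attractive couplings its energy is $KR^{-2}-\frac12|g|pR^{-3}-\frac13|\chi|qR^{-6}$, whose only critical point in $R$ is a maximum. In case (a) the modified energy is instead
\begin{equation}
U(R)=\frac{K-\beta q^{1/3}}{R^2}+\alpha p^{-2/3}R^2. \label{U}
\end{equation}
The two-body feedback thus acts on the width as a harmonic trap. For $\beta<S$ the barrier at $R=0$ is repulsive for every profile. The minimum lies at $R=1$ when $|g|=4(K-\beta q^{1/3})/(3p)$, so three-body attraction lowers the two-body coupling needed to balance a given profile, in agreement with the trend found in~\cite{Sabari}.

We now obtain bounds that do not assume a fixed profile. Put $E_*=\frac23S^{3/2}|\chi_0|^{-1/2}$. We call the initial state \emph{admissible} under the following conditions:
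\begin{itemize}
\item[(a)] $0\le\beta<S$, with no condition on the state;
\item[(b)] $0<\beta<S$ and $H_0<0$;
\item[(c)] $|\chi_0|q_0^{2/3}<S$ and $H_0<E_*$.
\end{itemize}
In case (b) every profile becomes admissible when it is wide enough, because $K\propto R^{-2}$ and $p^{1/3}\propto R^{-1}$. In case (c) every state with $|\chi_0|q_0^{2/3}<S$ and $K_0+\chi_0q_0/3<E_*$ is admissible for small $\alpha$. This is the whole region below the ground state considered in~\cite{KenigMerle}.

In cases (a) and (b) let $\theta=1-\beta/S$. In case (c) define $\beta=S(H_0/E_*)^2$ and $\theta=1-\beta/(3S)$. Finally, let
\begin{equation}
\fl m=\frac{64\,\theta^3\alpha^3}{C_0^2H_0^6}\quad\mbox{in cases (a) and (c)},\qquad m=\frac{64\,\theta^3|H_0|^3}{C_0^2\beta^6\lambda^2}\quad\mbox{in case (b)}. \label{m}
\end{equation}

\begin{lemma}\label{bounds}
For an admissible state, $K$, $p$ and $q$ remain in a compact subset of $(0,\infty)$ throughout the lifespan. Moreover
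\begin{equation}
|\chi|q^{2/3}\le\beta<S,\qquad \frac{p^2}{C_0^2K^3}\ge m>0. \label{apriori}
\end{equation}
\end{lemma}

\begin{proof}
In cases (a) and (b) the first inequality is read off from Table~\ref{table1}. In case (c) put $z=q^{1/3}$ and $e(z)=Sz-|\chi_0|z^3/3$. Then $e(z)<H_0$ by (\ref{sharp}). The maximum of $e$ is $E_*$, attained at $z_*=(S/|\chi_0|)^{1/2}$. Since $z$ is continuous and starts below $z_*$, it stays below $z_*$. There $e(z)\ge\frac23Sz$, so $0<H_0$ and $z\le z_*H_0/E_*$. This gives $|\chi_0|q^{2/3}\le\beta<S$, and hence $|\chi_0|q/3\le\beta K/(3S)$.

In cases (a) and (c), conservation of $H$ now implies
\[
H_0\ge\theta K+\alpha p^{-2/3}\ge2(\theta\alpha Kp^{-2/3})^{1/2}.
\]
In case (b) we use $(q+\lambda p)^{1/3}\le q^{1/3}+(\lambda p)^{1/3}$ and (\ref{sharp}) to find
\[
2(\theta K|H_0|)^{1/2}\le\theta K+|H_0|\le\beta(\lambda p)^{1/3}\le\beta(\lambda C_0)^{1/3}K^{1/2}.
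\]
In each case $K$ is bounded above, $p$ is bounded below, and the second inequality in (\ref{apriori}) follows. The remaining bounds come from $p\le C_0K^{3/2}$ and $p^2\le q\le(K/S)^3$.
\end{proof}

Case (a) also has ground states. Let $H_{\min}$ be the infimum of $H$ over spherically symmetric states, and let $\mathcal G$ be the set of minimizers.

\begin{lemma}\label{ground}
In case (a) with $0\le\beta<S$, every minimizing sequence has a subsequence converging in $H^1$. Hence $\mathcal G$ is nonempty and compact.
\end{lemma}

\begin{proof}
Since $H\ge\theta K+\alpha p^{-2/3}$, a minimizing sequence $u_n$ is bounded in $H^1$ and $p(u_n)$ is bounded below. A subsequence converges weakly in $H^1$, strongly in $L^4$ and almost everywhere to some $u\ne0$. Put $w_n=u_n-u$. Then $K(u_n)=K(u)+K(w_n)+o(1)$, and $q(u_n)=q(u)+q(w_n)+o(1)$ by the Brezis-Lieb lemma~\cite{BrezisLieb}. Subadditivity of the cube root and (\ref{sharp}) give
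\[
H(u_n)\ge H(u)+\theta K(w_n)+o(1).
\]
Let $\sigma=\|u\|_2\le1$. The function $\sigma^{1/2}u(\sigma x)$ is a state with the same $K$ and $q$ as $u$, and with $p$ replaced by $p/\sigma$. Therefore $H_{\min}\le H(u)$, strictly if $\sigma<1$. It follows that $\sigma=1$ and $K(w_n)\to0$.
\end{proof}

The Euler-Lagrange equation for $u\in\mathcal G$ is $-\Delta u+g|u|^2u+\chi|u|^4u=-\mu u$, with the couplings (\ref{law}) evaluated at $u$. So $e^{i\mu t}u$ is an ordinary soliton of (\ref{gp}) with constant couplings. If these are frozen, it sits at the maximum of the energy as a function of the width.

\section{Exact results}
\label{sec4}

We can now state the main result.

\begin{theorem}\label{main}
Let $\phi_0$ be a spherically symmetric state that is admissible for one of the laws in Table~\ref{table1}.

(i) The solution exists for all $t\ge0$ and is bounded in $H^1$. The couplings are continuous, bounded, negative and bounded away from zero, except that $\chi=0$ if $\beta=0$.

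(ii) With $m$ given by (\ref{m}), there is a constant $C$ such that
\begin{equation}
\int_{B_\ell}|\phi(x,t)|^2dx\ge m-\frac{C}{\ell^2}\qquad\mbox{for all } t\ge0,\ \ell>0. \label{retain}
\end{equation}

(iii) In case (a) the ground states are stable. For every $\varepsilon>0$ there is $\delta>0$ such that, if $\phi_0$ is within $\delta$ of $\mathcal G$ in $H^1$, then $\phi(t)$ is within $\varepsilon$ of $\mathcal G$ for all $t\ge0$.

(iv) If $\beta\le\varepsilon_0/2$, then (i) holds without spherical symmetry, and at every time some cube of side $\ell$ contains a fraction at least $m-C\ell^{-1/2}$ of the atoms.
\end{theorem}

The proof rests on the following criterion, which applies to any modulation, with or without feedback.

\begin{theorem}\label{criterion}
Let $\phi$ be a spherically symmetric solution on $[0,T)$, $T<\infty$, along which $g$, $\chi$ and $K$ are bounded. The couplings may have either sign. If
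\begin{equation}
-\chi(t)\,q(t)^{2/3}\le\beta\qquad\mbox{on }[0,T) \label{hyp}
\end{equation}
for some $0\le\beta<S$, then $\phi$ extends beyond $T$.
\end{theorem}

\begin{proof}
We first show that the part of $\phi$ that could concentrate at time $T$ is small in $L^6$ on time average. We then use dispersion to show that it is small at all times near $T$. The constants $C$ depend only on the assumed bounds and on $S-\beta$. Write $I_\tau=[T-\tau,T)$.

\smallskip\noindent{\it Step 1: the number of atoms near the origin.}
By (\ref{gp}), $\partial_t\phi$ is bounded in $H^{-1}$. Interpolation with the $H^1$ bound gives
\begin{equation}
\|\phi(t)-\phi(s)\|_2\le C|t-s|^{1/2}. \label{holder}
\end{equation}
Thus $\phi(t)$ converges in $L^2$, as $t\to T$, to a radial function $\phi_*\in H^1$. The difference $v=\phi-\phi_*$ satisfies
\begin{equation}
\|v(t)\|_{H^1}\le C,\qquad \|v(t)\|_2\le C(T-t)^{1/2}. \label{v}
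\end{equation}
Fix a smooth radial function $0\le\zeta\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and put $\zeta_r=\zeta(\cdot/r)$. The continuity equation gives $|\frac{d}{dt}\|\zeta_r\phi\|_2^2|\le Cr^{-1}\|\zeta_r\phi\|_2$. Integrating up to $T$ and applying H\"older's inequality to $\phi_*$, we get
\[
\|\phi(t)\|_{L^2(B_r)}\le Cr\|\phi_*\|_{L^6(B_{2r})}+C(T-t)/r .
\]
Take $r=A'\sqrt\tau$ with $A'\ge A$, let $\tau\to0$, and then let $A'\to\infty$. This shows that, for every fixed $A$,
\begin{equation}
\sup_{t\in I_\tau}\|\phi(t)\|_{L^2(B_{A\sqrt\tau})}=o(\sqrt\tau)\qquad(\tau\to0). \label{mass}
\end{equation}

\smallskip\noindent{\it Step 2: smallness on average.}
Put $f(t)=\|v(t)\|_6^4$, a bounded continuous function. We claim that
\begin{equation}
\frac1\tau\int_{I_\tau}f(t)\,dt\to0\qquad(\tau\to0). \label{avg}
\end{equation}
Fix $\Lambda\ge1$ and $\eta>0$, and set $\ell=\Lambda\sqrt\tau$. Choose a smooth function $h$ with $h(s)=s$ on $[0,2]$, $h'\ge-\eta$ everywhere, and $h=0$ beyond some $L=L(\eta)$. Let
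\[
w(x)=\ell\,h(|x|/\ell)\frac{x}{|x|},\qquad J(t)=\int w\cdot\mathrm{Im}(\bar\phi\nabla\phi)\,dx .
\]
For radial solutions the local momentum balance, justified by mollification as in Lemma~\ref{local}, reads
\begin{equation}
\fl \dot J=2\int h'(|x|/\ell)|\nabla\phi|^2-\frac12\int(\Delta\,\mathrm{div}\,w)|\phi|^2+\int(\mathrm{div}\,w)\Big(\frac g2|\phi|^4+\frac{2\chi}3|\phi|^6\Big). \label{virial}
\end{equation}
On $B_{2\ell}$ we have $h'=1$ and $\mathrm{div}\,w=3$. Therefore
\begin{eqnarray*}
\dot J\ge2\int_{B_{2\ell}}|\nabla\phi|^2+2\chi\int_{B_\ell}|\phi|^6-2\eta K-C_\eta\mathcal E,\\
\mathcal E=\ell^{-2}\int_{B_{L\ell}}|\phi|^2+\int_{B_{L\ell}}|\phi|^4+\int_{B_{L\ell}\setminus B_\ell}|\phi|^6 .
\end{eqnarray*}
Below, $o(1)$ refers to $\tau\to0$ with $\Lambda,\eta$ fixed, uniformly on $I_\tau$. The first term of $\mathcal E$ is $o(1)$ by (\ref{mass}). So is the second, which is at most $\|\phi\|_{L^2(B_{L\ell})}\|\phi\|_6^3$. For radial $u$, (\ref{strauss}) implies
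\begin{equation}
\int_{|x|>\ell}|u|^6\le C\ell^{-4}\|u\|_2^4\|\nabla u\|_2^2. \label{ext}
\end{equation}
By (\ref{mass}), $u=\zeta_{L\ell}\phi$ has bounded gradient and $\|u\|_2=o(\ell)$, so the third term is $o(1)$ as well.

Integration by parts gives
\begin{equation}
\|\nabla(\zeta_\ell\phi)\|_2^2=\int\zeta_\ell^2|\nabla\phi|^2-\int\zeta_\ell(\Delta\zeta_\ell)|\phi|^2. \label{ims}
\end{equation}
With (\ref{sharp}) and (\ref{mass}) this yields $\int_{B_{2\ell}}|\nabla\phi|^2\ge S\|\phi\|_{L^6(B_\ell)}^2-o(1)$. Hypothesis (\ref{hyp}) yields $\chi\int_{B_\ell}|\phi|^6\ge-\beta\|\phi\|_{L^6(B_\ell)}^2$. Hence
\[
\dot J\ge2(S-\beta)\|\phi\|_{L^6(B_\ell)}^2-C\eta-o(1).
\]
On the other hand, $|J|\le C_\eta\ell\|\phi\|_{L^2(B_{L\ell})}=o(\tau)$. The average of $\|\phi\|_{L^6(B_\ell)}^2$ over $I_\tau$ is thus at most $C\eta+o(1)$. The same holds for $v$, since $\|\phi_*\|_{L^6(B_\ell)}\to0$. Outside the ball, (\ref{v}) and (\ref{ext}) give $\int_{|x|>\ell}|v|^6\le C\Lambda^{-4}$. Altogether,
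\[
\limsup_{\tau\to0}\frac1\tau\int_{I_\tau}\|v\|_6^2\,dt\le C\eta+C\Lambda^{-4/3}.
\]
As $\eta$ and $\Lambda$ are arbitrary and $f\le C\|v\|_6^2$, this proves (\ref{avg}).

\smallskip\noindent{\it Step 3: an integral inequality.}
Let $P_N$, $N\in2^{\mathbb Z}$, be the Littlewood-Paley projections. They act by convolution with $N^3\psi(Nx)$, where $\psi$ is a Schwartz function whose Fourier transform is supported in an annulus. Put $y_N(t)=N^{-1/2}\|P_Nv(t)\|_\infty$. The refined Sobolev inequality~\cite{GMO} states that $\|v\|_6\le C\|\nabla v\|_2^{1/3}(\sup_Ny_N)^{2/3}$. Hence
\begin{equation}
f(t)\le C\big(\sup_Ny_N(t)\big)^{8/3}. \label{refined}
\end{equation}
Bernstein's inequality and (\ref{v}) control the low frequencies:
\begin{equation}
y_N(t)\le CN\|v(t)\|_2\le CN(T-t)^{1/2}. \label{low}
\end{equation}

For the high frequencies we estimate $P_NF$ in $L^1$. Denote translation by $\xi\in\mathbb{R}^3$ by a subscript. Then $\|\phi_\xi-\phi\|_2\le C|\xi|$, and interpolation with $L^6$ gives $\|\phi_\xi-\phi\|_3\le C|\xi|^{1/2}$. Also
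\[
|F_\xi-F|\le C(|\phi|^2+|\phi_\xi|^2+|\phi|^4+|\phi_\xi|^4)\,|\phi_\xi-\phi| .
\]
We have $|\phi|^4\le8|v|^4+8|\phi_*|^4$, and the $L^{3/2}$ norm of $|v|^4$ is $f$. Given $\delta>0$, truncation splits $|\phi_*|^4$ into a part of $L^{3/2}$ norm at most $\delta$ and a part in $L^2$. Finally, $|\phi|^2$ is bounded in $L^2$. Pairing $L^{3/2}$ with $L^3$ and $L^2$ with $L^2$, we obtain
\[
\|F_\xi(t)-F(t)\|_1\le C(f(t)+\delta)|\xi|^{1/2}+C_\delta|\xi| .
\]
Because $\int\psi=0$, it follows that $\|P_NF(t)\|_1\le CN^{-1/2}(f(t)+\delta_N)$, where $\delta_N$ is independent of $t$ and tends to zero as $N\to\infty$.

The dispersive estimate and Bernstein's inequality give
\[
\|e^{is\Delta}P_NF\|_\infty\le C\min(N^3,|s|^{-3/2})\|P_NF\|_1 .
\]
Define $k_N(s)=\min(N^2,N^{-1}s^{-3/2})$ for $s>0$. This kernel is nonincreasing and has integral $3$. Duhamel's formula now yields
\begin{equation}
y_N(t)\le\delta_N'+C\int_0^tk_N(t-s)f(s)\,ds, \label{high}
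\end{equation}
where $\delta_N'=C(N\|P_N\phi_0\|_2+N\|P_N\phi_*\|_2+\delta_N)\to0$ as $N\to\infty$.

\smallskip\noindent{\it Step 4: smallness at all late times.}
Let $\varepsilon>0$. By (\ref{avg}) there is $\tau_0\in(0,T)$ such that $\int_{I_\tau}f\le\varepsilon\tau$ for all $\tau\le\tau_0$. For $t\in I_{\tau_0/2}$, the part $s<T-\tau_0$ of the integral in (\ref{high}) is at most $CN^{-1}\tau_0^{-1/2}$. Choose $N_0$ so that this contribution and $\delta_N'$ add up to at most $\varepsilon$ for $N\ge N_0$. By (\ref{low}) we can then choose $\tau_1\le\tau_0/4$ so that $y_N\le\varepsilon$ on $I_{2\tau_1}$ for $N<N_0$. Define
\[
\mathcal M(t)=\sup_{T-\tau_0\le s<t}\ \frac1{t-s}\int_s^tf .
\]
The kernel $k_N$ is a positive superposition of indicator functions of intervals $[0,\sigma]$, so the remaining part of the integral in (\ref{high}) is at most $3\mathcal M(t)$. From (\ref{refined}) we conclude that
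\begin{equation}
f(t)\le C_1(\varepsilon+\mathcal M(t))^{8/3}\qquad\mbox{on }I_{2\tau_1}, \label{boot}
\end{equation}
with $C_1$ independent of $\varepsilon$. We take $\varepsilon$ so small that $C_1(3\varepsilon)^{8/3}\le\varepsilon$.

To find a time at which $\mathcal M$ is small, consider $G(t)=\int_t^Tf-2\varepsilon(T-t)$. On $I_{\tau_0}$ it satisfies
\[
-2\varepsilon(T-t)\le G(t)\le-\varepsilon(T-t).
\]
Let $t_1$ maximize $G$ on $[T-\tau_0,T-\tau_1]$. Then $G(t_1)\ge G(T-\tau_1)\ge-2\varepsilon\tau_1$, so $t_1\in I_{2\tau_1}$. For $T-\tau_0\le s<t_1$, the inequality $G(s)\le G(t_1)$ says that $\int_s^{t_1}f\le2\varepsilon(t_1-s)$. Thus $\mathcal M(t_1)\le2\varepsilon$, and (\ref{boot}) gives $f(t_1)\le\varepsilon$. If $f\le2\varepsilon$ on $[t_1,t]$, then $\mathcal M(t)\le2\varepsilon$ too, and (\ref{boot}) improves the bound to $f(t)\le\varepsilon$. By continuity, $f\le\varepsilon$ on $[t_1,T)$. Hence $f(t)\to0$ as $t\to T$.

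\smallskip\noindent{\it Step 5: continuation.}
We have $|g||\phi|^2+|\chi||\phi|^4\le C(1+|v|^4+|\phi_*|^4)$. The term $|v|^4$ tends to zero in $L^{3/2}$, and $|\phi_*|^4$ is the sum of a bounded function and one that is arbitrarily small in $L^{3/2}$. So (\ref{smallV}) holds, and Lemma~\ref{local} extends the solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(i) By Lemma~\ref{bounds} and Table~\ref{table1}, the couplings have the stated properties throughout the lifespan, $K$ is bounded, and (\ref{hyp}) holds. Theorem~\ref{criterion} shows that the lifespan is infinite.

(ii) The function $u=\zeta_{\ell/2}\phi$ is supported in $B_\ell$. By (\ref{strauss}) and (\ref{ims}),
\[
\|u\|_4^4\ge p-C\ell^{-2},\qquad \|\nabla u\|_2^2\le K+C\ell^{-2}.
\]
Apply the second inequality in (\ref{sharp}) to $u$. Since $p$ and $K$ stay in a compact subset of $(0,\infty)$, we get $\|u\|_2^2\ge p^2/(C_0^2K^3)-C\ell^{-2}$ for large $\ell$, and (\ref{apriori}) gives (\ref{retain}). Enlarging $C$ covers the other values of $\ell$.

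(iii) We use the argument of Cazenave and Lions~\cite{CazenaveLions}. If the claim failed, there would be solutions $\phi_n$ with $\phi_n(0)$ approaching $\mathcal G$, and times $t_n$ at which $\phi_n(t_n)$ is at distance at least $\varepsilon$ from $\mathcal G$. By conservation of $H$ and of the norm, $\phi_n(t_n)$ is a minimizing sequence. This contradicts Lemma~\ref{ground}.

(iv) Lemma~\ref{bounds} does not use symmetry. For any $\delta>0$ we have $|g||\phi|^2\le\delta|\phi|^4+M_\delta$, and $V=(|\chi|+\delta)|\phi|^4$ has $L^{3/2}$ norm at most $\beta+C\delta$. For small $\delta$ this gives (\ref{smallV}), so the solution is global.

Next, tile space by cubes of side $\ell>4$. In the $j$th cube take a cutoff $0\le\rho_j\le1$ that equals $1$ at distance more than $\sqrt\ell$ from the boundary and satisfies $|\nabla\rho_j|\le C\ell^{-1/2}$. Averaging over translations of the tiling shows that, for some translation,
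\[
\fl \sum_j\|\rho_j\phi\|_4^4\ge(1-2\ell^{-1/2})^3p,\qquad \sum_j\|\nabla(\rho_j\phi)\|_2^2\le(K^{1/2}+C\ell^{-1/2})^2 .
\]
By (\ref{sharp}), the first sum is at most $C_0\max_j\|\rho_j\phi\|_2$ times the power $3/2$ of the second. With (\ref{apriori}) this gives $\max_j\|\rho_j\phi\|_2^2\ge m-C\ell^{-1/2}$.
\end{proof}

As an example, take the harmonic oscillator ground state $\phi_0=(2\pi)^{-3/4}e^{-|x|^2/4}$, from which the simulations of~\cite{Sabari} start, and remove the trap suddenly. Then
\[
K_0=3/4,\qquad p_0=(4\pi)^{-3/2},\qquad q_0=(2\pi)^{-3}3^{-3/2}.
\]
Choose $\alpha=K_0p_0^{2/3}=3/(16\pi)$. In case (a) with $\beta=0$, equation (\ref{m}) gives $m=\|Q\|_2^4/(16\pi^3)\approx0.72$, using the published value $\|Q\|_2^2\approx18.9$~\cite{Holmer}. In case (c) with $\chi_0=-2.5$, the strongest three-body coupling simulated in~\cite{Sabari}, we have $E_*>5.4$, $H_0<3/2$ and $\theta>0.974$. Hence $m>0.66$, and about two thirds of the atoms, at least, are held forever. In case (b) with the ratio $\kappa=0.1$ of~\cite{Sabari}, the same state is admissible for every $\beta$ between $1.08$ and $S$.

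It remains to show that the restrictions on the three-body attraction are sharp, and that the modulation must depend on the state.

\begin{theorem}\label{optimal}
(i) In case (a) with $\beta>S$ and any $\alpha>0$, there are smooth, compactly supported, spherically symmetric states that collapse.

(ii) In case (c), every state with $|x|\phi_0\in L^2$, $H_0<E_*$ and $|\chi_0|q_0^{2/3}>S$ collapses.

(iii) Let $g,\chi$ be any prescribed bounded measurable functions on $[0,\infty)$. Every state with sufficiently small $K_0$ disperses: the solution is global, and the number of atoms in a ball of fixed radius tends to zero, uniformly in its centre.
\end{theorem}

\begin{proof}
(i), (ii) We use Glassey's argument~\cite{Glassey}. If $Y=\int|x|^2|\phi|^2$ is finite initially, it remains so, and it obeys the virial identity $\ddot Y=8K+6gp+8\chi q$. The usual proof~\cite{Cazenave} involves no time derivative of the couplings.

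In case (a) this gives $\ddot Y=8H_0-16\alpha p^{-2/3}\le8H_0$. For $\beta>S$, sharpness of $S$ provides a smooth, compactly supported, radial state with $K<\beta q^{1/3}$. By (\ref{U}), a sufficiently narrow dilation of it has $H_0<0$.

In case (c), the argument of Lemma~\ref{bounds} shows that $q^{1/3}$ stays above $z_*$. Since $\frac23|\chi_0|z_*^3=E_*$, we get
\[
\ddot Y=8H_0-16\alpha p^{-2/3}-\frac{16}3|\chi_0|q\le8(H_0-E_*)<0 .
\]
In both cases the lifespan $T$ is finite, because $Y\ge0$. As $Y$ is bounded on $[0,T)$, half of the atoms stay in a fixed ball. So $p$ and $q$ are bounded below, and the couplings are bounded. Lemma~\ref{local}(ii) then gives $\int_0^T\|\phi\|_\infty^4dt=\infty$.

(iii) On $[0,t]$, the H\"older and Sobolev inequalities give
\[
\fl \|\,|\phi|^2\nabla^k\phi\|_{L^2L^{6/5}}\le CX_0X_1X_k,\qquad \|\,|\phi|^4\nabla^k\phi\|_{L^2L^{6/5}}\le CX_1^4X_k .
\]
Thus $X_k\le C\|\nabla^k\phi_0\|_2+C(X_0X_1+X_1^4)X_k$ by (\ref{str}). For small $K_0$, a continuity argument yields $X_0\le2C$ and $X_1\le2CK_0^{1/2}$ for all $t$. The solution is therefore global, and $\|\phi\|_6^2$ is integrable over $[0,\infty)$. The largest fraction of atoms in a ball of radius $\ell$ is at most $C\ell^2\|\phi\|_6^2$, so it is integrable in time. It is also uniformly continuous by (\ref{holder}), and hence tends to zero.
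\end{proof}

\section{Conclusion}
\label{sec5}

We have proved that a three-dimensional trapless BEC with attractive two- and three-body interactions can be stabilized for an infinite time within the full GP equation. Under law (a), every spherically symmetric state avoids collapse and keeps an explicit fraction of its atoms in a fixed ball, and the ground states are stable. No repulsive phase, dissipation or fine tuning is needed: any two-body gain $\alpha>0$ and any three-body gain $0\le\beta<3(\pi/2)^{4/3}$ will do, while every larger $\beta$ allows collapse. A single control suffices, for explicit sets of initial states, when the three-body coupling is constant or proportional to the two-body coupling.

The modulation uses exact and instantaneous knowledge of the integrals $p$ and $q$. For a known initial state it can be computed beforehand, but stability against perturbations relies on the feedback. Our results therefore do not decide whether the sinusoidal modulation of~\cite{Sabari} holds some particular state forever, although Theorem~\ref{optimal} shows that no such modulation holds all states. The endpoint $\beta=S$, and non-symmetric states with $\varepsilon_0/2<\beta<S$, remain open.

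\end{document}
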